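\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Recolouring Reed Conjecture Holds When $\Delta-\omega$ Is Large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama conjectured that any two $k$-colourings of a graph with maximum degree $\Delta$ and clique number $\omega$ are Kempe equivalent once $k\ge\frac13\omega+\frac23(\Delta+1)$. We prove this, with no error term, whenever $\Delta-\omega$ exceeds an absolute constant. Hence the conjecture holds for all graphs up to an additive constant. The coefficient $1/3$ is best possible.

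In the same range we show that the conjectured bound can be lowered by $\gamma\min\{\omega,\Delta-\omega\}$ for an absolute constant $\gamma>0$. The proofs are constructive and use no random colouring.
\end{abstract}

\section{Introduction}

Reed's conjecture~\cite{Reed} asserts that the inequality
$\chi(G)\le\lceil\eps\omega(G)+(1-\eps)(\Delta(G)+1)\rceil$
holds for every graph $G$ with $\eps=1/2$. Reed established it for a small positive $\eps$, and probabilistic arguments later reached $\eps=0.119$ for large maximum degree~\cite{HJK}. Very recently, Murff and Arsiwalla~\cite{MA} obtained $\eps=1/4$ for all graphs by an exchange argument. This article is about the corresponding question for the connectivity of the space of colourings.

\subsection{Kempe changes below the maximum degree}

In a properly coloured graph, a component of the subgraph induced by two colours is a \emph{Kempe chain}. To \emph{flip} it, or to make a \emph{Kempe change}, is to exchange the two colours on it. Colourings linked by a sequence of such changes are \emph{Kempe equivalent}, and a graph is \emph{$k$-recolourable} if this holds for every two of its $k$-colourings.

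Every graph $G$ is $k$-recolourable for $k>\Delta(G)$~\cite{LM}, and also for $k=\Delta(G)\ge4$~\cite{BBFJ}. Bonamy, Kaiser and Legrand-Duchesne (see~\cite{Leg}) asked for which $\eps$ the condition $k\ge\eps\omega(G)+(1-\eps)(\Delta(G)+1)$ suffices. One needs $\eps\le1/3$, since Bonamy, Heinrich, Legrand-Duchesne and Narboni~\cite{BHLN} found graphs with maximum degree $(3/2+o(1))k$ and clique number $O(\log k)$ that are not $k$-recolourable. Their obstruction is a \emph{frozen} colouring, in which each pair of colours forms a single chain.

De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama~\cite{DLLPT} showed that frozen colourings cannot give a better example, and proposed the following.

\begin{conjecture}[\cite{DLLPT}]\label{conj}
If $k\ge\frac13\omega(G)+\frac23(\Delta(G)+1)$, then $G$ is $k$-recolourable.
\end{conjecture}

They left open whether any positive $\eps$ works. We prove the conjecture, in a stronger form, unless the clique number is within a constant of the maximum degree.

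\begin{theorem}\label{thm:main}
There are absolute constants $s_0$ and $\gamma>0$ such that every graph $G$ with $\Delta(G)-\omega(G)\ge s_0$ is $k$-colourable and $k$-recolourable for every integer
\[
k\ge\tfrac13\omega(G)+\tfrac23(\Delta(G)+1)-\gamma\min\{\omega(G),\Delta(G)-\omega(G)\}.
\]
\end{theorem}

Thus the conjectured bound can be asymptotically tight only when $\omega(G)/\Delta(G)$ approaches $0$ or $1$. The graphs with $\Delta(G)-\omega(G)<s_0$ are $k$-recolourable for $k>\Delta(G)$, which gives the next statement.

\begin{corollary}\label{cor}
Every graph $G$ is $k$-recolourable for all $k\ge\frac13\omega(G)+\frac23(\Delta(G)+1)+\frac13s_0$.
\end{corollary}

In~\cite{DLLPT}, $\eps^\star$ denotes the supremum of the coefficients $\eps$ that work up to an additive constant. Corollary~\ref{cor} and~\cite{BHLN} show that $\eps^\star=1/3$ for the class of all graphs.

\subsection{The method}

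To colour an uncoloured vertex, we give it the colour of a neighbour, which must in turn find a new colour, and so on. If this process ends at a vertex that can be recoloured, it can be run backwards by Kempe changes. If it never does, the explored vertices form a \emph{locked} set, where no small recolouring helps. A count of stars and cliques shows that a locked set at the conjectured bound would have almost all its Kempe chains equal to paths on two or four vertices. We then find a forbidden clique in this structure.

A bounded loss in the exploration is therefore affordable. Moreover, unless the clique number is very large, the margin is linear in $k$ or the graph contains a \emph{cluster}, a nearly isolated set of about $2k$ vertices as in~\cite{BHLN}. Clusters and very large cliques are removed by induction.

Several ingredients have precedents. Passing the uncoloured vertex along is the basis of Mozhan's method~\cite{Moz}, and Murff and Arsiwalla~\cite{MA} count over a tree of such exchanges. Our exploration resembles Haxell's alternating trees~\cite{Hax} and the greedy construction of trees with many leaves~\cite{KW}. Comparing two configurations with a smallest difference appears in~\cite{BKO}, and following a recolouring sequence of $G-v$ up to controlled errors is the strategy of~\cite{DLLPT} for odd-hole-free graphs. Very large cliques are treated by King's theorem, as in~\cite{KR}.

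\subsection{Summary}

The status of Conjecture~\ref{conj} is now as follows.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$\Delta(G)-\omega(G)$ & Conjecture~\ref{conj}\\
\hline
at most $4$ & true \cite{LM,BBFJ}\\
between $5$ and $s_0-1$ & open; true up to an additive constant (Corollary~\ref{cor})\\
at least $s_0$ & true (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\end{center}

We do not try to optimise $s_0$, and we do not settle the separate conjecture of~\cite{DLLPT} on triangle-free graphs. Section~\ref{sec:prel} contains the definitions. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two propositions, which are proved in Sections~\ref{sec:locked} and~\ref{sec:routes}.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and colourings are proper. Giving a vertex a colour absent from its neighbourhood is a Kempe change. We use two known results.

\begin{lemma}[Las Vergnas and Meyniel~\cite{LM}]\label{lem:LM}
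If $v$ has degree less than $k$ and $G-v$ is $k$-recolourable, then so is $G$.
\end{lemma}

\begin{lemma}[King~\cite{King}]\label{lem:King}
If $\omega(G)>\frac23(\Delta(G)+1)$, then some independent set meets every maximum clique of $G$.
\end{lemma}

\paragraph{Parameters.}
Given integers $\omega\ge2$, $t\ge1$ and $0\le g\le\omega/2+3$, we always write
\[
k=\omega+2t,\qquad \Delta=k+t+g-1=\tfrac32k-\tfrac12\omega+g-1\le\tfrac32k+2 .
\]
An \emph{$(\omega,t,g)$-graph} has clique number at most $\omega$ and maximum degree at most $\Delta$. The case $g=0$ corresponds to equality in Conjecture~\ref{conj}. We assume throughout that $t$ is sufficiently large. The constants in $O(\cdot)$ are absolute, and logarithms are in base two.

Let $e(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ of adjacent vertices. A set $P\subseteq V(G)$ is \emph{$\eta$-sparse} if
\[
e(X,Y)\le\eta k(|X|+|Y|)\qquad\text{for all }X\subseteq P\text{ and }Y\subseteq V(G).
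\]
This property passes to subsets of $P$, and the union of two $\eta$-sparse sets is $2\eta$-sparse.

Put $\rho=10^{-8}$. A \emph{cluster} is a set $Q$ with $(2-\rho)k\le|Q|\le2k$ that induces a subgraph of minimum degree at least $(3/2-\rho)k$.

\paragraph{Lists and local operations.}
Let $H$ be a graph with lists $L(v)\subseteq[k]$ and an $L$-colouring $\ph$. Put
$\lambda(L)=\sum_{v\in V(H)}(k-|L(v)|)$.
A Kempe change is \emph{legal} if it results in an $L$-colouring. We need three ways of finding a new colour for a vertex $y$.

\begin{itemize}
\item An \emph{escape} at $y$ consists of at most two successive legal Kempe changes, each on at most four vertices and neither using the colour $\ph(y)$, followed by a proper recolouring of $y$ with a colour of $L(y)\setminus\{\ph(y)\}$.
\item We say that $y$ \emph{points to} $a$, and speak of an \emph{arc} $y\to a$, if $\ph(a)\in L(y)$ and $a$ is the only neighbour of $y$ with that colour. This also makes sense for an uncoloured vertex $y$ with a list.
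\item A \emph{detour} from $y$ to $f$ consists of arcs $y\to a$ and $x\to a$, where $x$ and $y$ are non-adjacent and differently coloured, $\ph(x)\in L(a)$, and $a$ has exactly two neighbours coloured $\ph(x)$, namely $x$ and $f$.
\end{itemize}

In a detour, once $f$ has left its colour we can flip the edge $ax$ and give $y$ the colour $\ph(a)$.

Let $R\subseteq V(H)$. A vertex $f\in V(H)\setminus R$ is \emph{near} $R$ if it points to at least $k/5$ vertices of $R$ or if $|L(f)|<0.95k$. Otherwise it is \emph{far}. We call $R$ \emph{locked} if none of its vertices has an escape or a detour to a far vertex. The \emph{leakage} of $R$ is
\[
\Lambda=\lambda(L)+g|R|+(\text{number of arcs from $R$ to }V(H)\setminus R).
\]

\section{Recolourability when $\Delta-\omega$ is large}\label{sec:main}

The first proposition says that locked sets have large leakage.

\begin{proposition}\label{prop:locked}
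Let $R$ be a locked set with leakage $\Lambda$ in an $(\omega,t,g)$-graph $H$.
\begin{enumerate}[label=(\roman*)]
\item $(\min\{\omega,t\}+\log t)|R|=O(\Lambda)$.
\item If $\omega\le t$ and $H$ has no cluster, then $k|R|=O(\Lambda)$.
\item Only $O(\Lambda/k)$ vertices are near $R$.
\item Let $S\subseteq R$, and suppose that each vertex of $R$ points to at most $k/100$ vertices outside $S$. Then all but $O(\Lambda/k)$ vertices of $R$ are pointed to by vertices of $S$ of at least $k/10$ different colours.
\end{enumerate}
\end{proposition}

The second produces a locked set of small leakage from a failure to extend a colouring.

\begin{proposition}\label{prop:routes}
For every $\eta\in(0,1/100]$ there is $C$ such that the following holds for large $t$. Let $G$ be an $(\omega,t,g)$-graph with lists $L$, let $\ph$ be an $L$-colouring of an induced subgraph $H$, and let $D\subseteq V(G)\setminus V(H)$. Then one of the following holds.
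\begin{enumerate}[label=(\alph*)]
\item After some legal Kempe changes in $H$, a vertex $v\in D$ has a colour of $L(v)$ absent from its neighbours in $H$. The recoloured vertices together with $v$ form an $\eta$-sparse set in $G$.
\item Some $R\subseteq V(H)$ contains all vertices to which $D$ points and, for $\ph$ and suitable lists $L'$, is locked with leakage at most $2\lambda(L)+(2g+C)|R|$.
\end{enumerate}
\end{proposition}

Let $C_0\ge1$ bound the implicit constants in Proposition~\ref{prop:locked}. For the rest of this section fix $\eta=1/(1000C_0)$ and the corresponding $C$. We shall prove the following.

\begin{theorem}\label{thm:param}
If $t$ is sufficiently large and $g\le\eta\min\{\omega,t\}$, then every $(\omega,t,g)$-graph is $k$-colourable and $k$-recolourable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:param}]
Put $\gamma=\eta/12$, $s=\Delta(G)-\omega(G)$ and $m=\min\{\omega(G),s\}$. Choose $\omega\in\{\omega(G),\omega(G)+1\}$ with the parity of $k$, and set
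\[
t=(k-\omega)/2,\qquad g=\max\{0,\Delta(G)+1-\omega-3t\}.
\]
The bound on $k$ gives $t\ge s/4$ and $2g\le3\gamma m+1$. If $3\gamma m<1$ then $g=0$, and otherwise $g\le3\gamma m\le\eta\min\{\omega,t\}$. So Theorem~\ref{thm:param} applies when $s_0$ is large.
\end{proof}

In the next three lemmas, $G$ satisfies the hypotheses of Theorem~\ref{thm:param}. In particular $\Delta\le\frac32k-\frac14\omega$.

\subsection{Extensions and sparse differences}

\begin{lemma}\label{lem:extend}
Let $H$ be an induced subgraph of $G-v$. Any $(k-2)$-colouring of $H$ can be modified by Kempe changes among these $k-2$ colours so that it extends to $v$, with the recoloured vertices and $v$ forming an $\eta$-sparse set in $G$.
\end{lemma}

\begin{proof}
View $G$ as an $(\omega,t-1,g+3)$-graph; this keeps $\Delta$ and replaces $k$ by $k-2$. Apply Proposition~\ref{prop:routes} with full lists and $D=\{v\}$. If (a) fails, then $v$ sees all colours and points to at least $2(k-2)-\Delta>0$ vertices. So the set $R$ in (b) is non-empty, and Proposition~\ref{prop:locked}(i) gives
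\[
\min\{\omega,t-1\}+\log(t-1)\le C_0(2g+6+C).
\]
This is false for large $t$, because $2C_0g\le\min\{\omega,t-1\}$.
\end{proof}

Adding the vertices one at a time shows that $G$ is $(k-2)$-colourable. Also, given a $k$-colouring of $G$, we can apply the lemma repeatedly with $H$ the union of the first $k-2$ classes and $v$ a vertex of colour $k$. Therefore
\begin{equation}\label{eq:spare}
\text{every $k$-colouring of $G$ is Kempe equivalent to one that does not use colour $k$.}
\end{equation}

\begin{lemma}\label{lem:sparse}
Suppose that $\omega<7t$ and $G$ has no cluster. Two $k$-colourings $\alpha,\beta$ of $G$ that agree outside a $2\eta$-sparse set $D$ are Kempe equivalent.
\end{lemma}

\begin{proof}
We use induction on $|D|$, so assume $D\neq\emptyset$. Let $\ph$ be the common colouring of $H=G-D$. For $u\in V(G)$, let $L(u)$ consist of the colours that neither $\alpha$ nor $\beta$ uses on $N(u)\cap D$. A legal Kempe change in $H$ is then a Kempe change of $G$ under both colourings. So outcome (a) of Proposition~\ref{prop:routes} lets us give some $v\in D$ the same colour in both, and induction applies.

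Suppose that (a) fails, and take $R$ from (b). Each $v\in D$ sees all colours of $L(v)$, so it points to at least $2|L(v)|-\Delta$ vertices, all in $R$. Since $e(D,D)\le4\eta k|D|$, we get
\[
\tfrac13k|D|\le(2k-\Delta)|D|-4e(D,D)\le e(D,R)\le2\eta k(|D|+|R|).
\]
Thus $|D|\le7\eta|R|$ and $\lambda(L)\le2\Delta|D|\le21\eta k|R|$. On the other hand $t>k/9$, so part (i) of Proposition~\ref{prop:locked} if $\omega>t$, or part (ii) if $\omega\le t$, gives $k|R|\le9C_0\Lambda$. Hence $k\le9C_0(42\eta k+2g+C)$, which is false for large $t$.
\end{proof}

\subsection{Removing a cluster}

\begin{lemma}\label{lem:cluster}
If $Q$ is a cluster and $G-Q$ is $k$-recolourable, then so is $G$.
\end{lemma}

\begin{proof}
From $(\frac32-\rho)k\le\Delta\le\frac32k-\frac14\omega$ we obtain $\omega\le4\rho k$. Each vertex of $Q$ has at most $\rho k$ neighbours outside $Q$ and at least $0.49k$ non-neighbours in $Q$.

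Among any $\omega+1$ vertices two are non-adjacent. So we can greedily fix a partition $\mathcal P$ of $Q$ into $m=\lceil k/1000\rceil$ independent triples, some independent pairs, and at most $\omega$ singletons. The \emph{surplus} of a partition is the sum of $\max\{0,|X|-2\}$ over its parts $X$. A partition of $Q$ with surplus at least $m$ and at most $2\omega$ singletons has at most
\begin{equation}\label{eq:parts}
(|Q|+2\omega-m)/2\le k-k/2500
\end{equation}
parts. If we identify each part of $\mathcal P$ to a vertex, the new vertices thus have degree at most $k-k/2500+3\rho k<k$. By Lemma~\ref{lem:LM} the resulting graph is $k$-recolourable. Each of its Kempe changes is a sequence of Kempe changes of $G$. So it suffices to transform any colouring of $G$ into one that is constant on each part of $\mathcal P$.

By \eqref{eq:spare}, we may start with an unused colour. From now on only vertices of $Q$ are recoloured. A colour is \emph{blocked} at $u\in Q$ if it appears on $N(u)\setminus Q$, and \emph{clean} if it is blocked at no more than $10^{-4}k$ vertices. All but $2\cdot10^{-4}k$ colours are clean. Let $Q_c$ be the class of colour $c$ in $Q$, and let $\delta$ be the sum of $\max\{0,2-|Q_c|\}$ over the clean colours. Initially $\delta\ge2$.

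\emph{Step 1: reaching $\delta\ge k/100$.}
Suppose that $0<\delta<k/100$. At least $0.98k$ clean classes have size two or more. As $|Q|\le2k$, at least $0.94k$ of them have size two, and these clean pairs cover all but $0.12k$ vertices of $Q$. Take a clean colour $c$ with $|Q_c|\le1$. If $Q_c$ is empty, move into it a vertex of a clean pair at which $c$ is not blocked; this keeps $\delta$. Now $Q_c=\{u\}$. More than $k/3$ non-neighbours of $u$ lie in clean pairs and do not have $c$ blocked. Two of them are non-adjacent, and giving both colour $c$ increases $\delta$.

\emph{Step 2: emptying $k/400$ classes.}
Suppose that at least $k/200$ clean classes are singletons. Take two of them, $\{u\}$ and $\{v\}$, that are non-adjacent. There is a third, $\{y\}$, whose colour is blocked at neither $u$ nor $v$, and such that the colour of $u$ is not blocked at $y$. Exchange the colours of $u$ and $y$ by one or two Kempe changes, then give $v$ the new colour of $u$. This keeps $\delta$ and empties a class. When it can no longer be done, at least $k/400$ classes are empty. The partition into colour classes then has surplus at least $k/200-\rho k\ge3m$.

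\emph{Step 3: creating $\mathcal P$.}
While more than $3\rho k$ classes are empty, any independent set of at most three vertices of $Q$ can be given a colour of its own. Do this for the parts of $\mathcal P$ in turn, triples first. Before treating a part, use the same operation to pair up singleton classes among the untreated vertices until at most $\omega$ remain. Treating a triple lowers the surplus by at most two, and the treated triples eventually contribute $m$ by themselves. So the surplus never drops below $m$, and \eqref{eq:parts} provides enough empty classes throughout.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Colourability was noted above. We prove recolourability by induction on $|V(G)|$, the empty graph being trivial.

Suppose that $\omega\ge7t$, so that $\omega>\frac23(\Delta+1)$. By Lemma~\ref{lem:King}, some maximal independent set $I$ meets all cliques of size $\omega$, if there are any. Then $G-I$ is an $(\omega-1,t,g)$-graph and $\min\{\omega-1,t\}=t$, so $G-I$ is $(k-1)$-recolourable. By \eqref{eq:spare}, every $k$-colouring of $G$ is equivalent to one in which $I$ is the class of colour $k$. The result follows.

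By Lemma~\ref{lem:cluster}, we may now assume that $\omega<7t$ and that $G$ has no cluster. Let $\alpha,\beta$ be $k$-colourings and let $v$ be a vertex. By induction, their restrictions to $G-v$ are joined by colourings $\ph_0,\dots,\ph_h$, each one Kempe change from the next. We may assume $h\ge1$.

For $1\le i\le h$, apply Lemma~\ref{lem:extend} to the $k-2$ classes of $\ph_i$ not involved in the $i$th change. This gives colourings $\psi_i^-$ and $\psi_i^+$ of $G$ that differ by that Kempe change, and that agree with $\ph_{i-1}$ and $\ph_i$ respectively outside an $\eta$-sparse set containing $v$. Lemma~\ref{lem:sparse} joins $\alpha$ to $\psi_1^-$, each $\psi_i^+$ to $\psi_{i+1}^-$, and $\psi_h^+$ to $\beta$.
\end{proof}

\section{The structure of locked sets}\label{sec:locked}

We prove Proposition~\ref{prop:locked}. Fix $H$, $L$, $\ph$ and a locked set $R$. A \emph{viewer} of a vertex is a vertex of $R$ that points to it.

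\subsection{Almost all chains are short paths}

A \emph{star} $(a;X)$ is a Kempe chain whose flip is legal, with one colour on its \emph{centre} $a\in R$ and the other on a set $X$ of one, two or three \emph{leaves}. The \emph{trace} of a viewer $y\notin X$ of $a$ is $N(y)\cap X$.

\begin{lemma}\label{lem:stars}
Let $(a;X)$ be a star.
\begin{enumerate}[label=(\roman*)]
\item Every trace is non-empty.
\item Every viewer of a leaf, other than $a$, is adjacent to $a$.
\item If a trace is contained in the leaf set of another star $(a';X')$, then $a$ and $a'$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) or (ii) fails, flipping the star gives an escape at the viewer. Note that this viewer has neither colour of the star, as it would otherwise belong to it.

For (iii), let $y$ be the viewer and suppose that $a,a'$ are non-adjacent. By (i), $y$ is adjacent to a common leaf. Since $y\ne a'$, the vertices $y,a,a'$ have distinct colours. Flip $(a';X')$. Now $\{a\}\cup(X\setminus X')$ is a chain in the original colours of $(a;X)$. Flipping it removes $\ph(a)$ from $N(y)$, so $y$ has an escape.
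\end{proof}

For $v\in R$ and $c\ne\ph(v)$, let $K(v,c)$ be the chain through $v$ with colours $\ph(v)$ and $c$. A chain is \emph{regular} if it lies in $R$, its flip is legal, and it is a path on two or four vertices. In the first case its vertices are \emph{partners}. In the second case we call it a \emph{regular path}; it has an end and a middle vertex of each colour, and each end points to a middle vertex. By Lemma~\ref{lem:stars}(i),
\begin{equation}\label{eq:partner}
\text{each partner of $v$ is adjacent to all other viewers of $v$.}
\end{equation}
In particular, $v$ and its partners form a clique.

\begin{lemma}\label{lem:regular}
Proposition~\ref{prop:locked}(iii) holds. Moreover, there are numbers $\xi(v)\ge0$ with $\sum_{v\in R}\xi(v)=O(\Lambda)$ such that each $v\in R$ lies on at most $\xi(v)$ irregular chains $K(v,c)$, has at least $\omega-1-\xi(v)$ partners, and is a middle vertex of at least $t-\xi(v)$ regular paths.
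\end{lemma}

\begin{proof}
Consider the pairs $(v,c)$ with $v\in R$ and $c\neq\ph(v)$. Let $n=n(v,c)$ be the number of neighbours of $v$ coloured $c$, and $\ell$ the number of viewers of $v$ among them. The pair is \emph{open} if $c\notin L(v)$ or $v$ points to a vertex of colour $c$ outside $R$. There are at most $\Lambda-g|R|$ open pairs. Any other pair has \emph{type} $(n,\ell)$, and has $n\ge1$ as there is no escape.

\emph{Step 1: discharging.}
Give each pair the charge $3-2n$. The pairs at $v$ have total charge $\omega-1-2g+2(\Delta-\deg v)$. For each arc $y\to a$ within $R$, move one unit from $(y,\ph(a))$ to $(a,\ph(y))$. The final charges are
\[
\begin{array}{c|c|c|c}
\text{types }(1,1),(2,2)&\text{types }(1,0),(2,1),(3,3)&\text{other types}&\text{open pairs}\\ \hline
1&0&\le-n/4&\le3-n
\end{array}
\]
Call the pairs in the last two columns \emph{wasteful}. Let $N_1$ and $N_2$ count the pairs of types $(1,1)$ and $(2,2)$. Then
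\begin{equation}\label{eq:charge}
N_1+N_2\ge(\omega-1)|R|-3\Lambda+2\sum_{v\in R}(\Delta-\deg v)+\tfrac14\sum_{\text{wasteful}}n(v,c).
\end{equation}

\emph{Step 2: cliques.}
A pair $(v,c)$ of type $(1,1)$ gives a partner of $v$. A pair of type $(2,2)$ gives a star with centre $v$ and two leaves in $R$, which we call a \emph{cherry}. A leaf of a cherry is \emph{dominating} if it lies in every trace. Let $Z(v)$ consist of
\begin{itemize}
\item the partners of $v$;
\item one dominating leaf from each cherry centred at $v$ that has one;
\item the centres of the cherries having $\{v\}$ as a trace.
\end{itemize}
Let $Z'(v)$ be the set of members of the first two kinds. They are viewers of $v$, and each is adjacent to all viewers of $v$ of other colours. Together with Lemma~\ref{lem:stars}(ii) and (iii), this shows that $Z(v)\cup\{v\}$ is a clique.

A cherry with no singleton trace has a dominating leaf and contributes one to $\sum_v|Z(v)|$. Any other cherry contributes two: either both singletons are traces, or exactly one is and its element is dominating. Writing $N_2'$ for the number of cherries of the latter sort, we have
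\[
N_1+N_2+N_2'=\sum_{v\in R}|Z(v)|\le(\omega-1)|R|.
\]
Comparison with \eqref{eq:charge} gives $N_2'=O(\Lambda)$ and $\sum_v\xi_0(v)=O(\Lambda)$, where
\[
\xi_0(v)=(\omega-1-|Z'(v)|)+(\Delta-\deg v)+\sum_{c:\ (v,c)\text{ wasteful}}(n(v,c)+1).
\]
We record that
\begin{equation}\label{eq:room}
\text{a clique disjoint from and complete to $Z'(v)\cup\{v\}$ has size at most $\xi_0(v)$.}
\end{equation}
Also,
\begin{equation}\label{eq:excess}
\sum_{c\ne\ph(v)}(n(v,c)-1)=t+g-(\Delta-\deg v).
\end{equation}
Non-wasteful pairs have $\ell\ge n-1$, and those providing a member of $Z'(v)$ have $\ell=n$. Hence $v$ has at least $t+\omega-1-\xi_0(v)\ge k/2-\xi_0(v)$ viewers.

\emph{Step 3: stars with several leaves.}
Let $\mathcal S$ consist of the stars given by pairs of type $(2,2)$ or $(3,3)$, and by pairs $(a,c)$ of type $(2,1)$ whose second neighbour lies outside $R$ and points to $a$. For such a star with centre $a$ and leaves of colour $c$, call a viewer $y$ of $a$ \emph{heavy} if it has at least four neighbours of colour $c$. Then $(y,c)$ is wasteful, and it makes $y$ heavy for at most $k$ stars. So by discarding $O(\Lambda)$ stars, we may assume that each has $\xi_0(a)\le k/100$ and at most $k/100$ heavy viewers.

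A trace of a star is \emph{frequent} if at least $k/100$ non-heavy viewers have this trace. Each remaining star has one, since it has at most seven traces. A vertex $x$ lies in at most $4\Delta/(k/100)=O(1)$ sets that are frequent traces of some star: a neighbour of $x$ with at most three neighbours coloured $\ph(x)$ is complete to at most four monochromatic sets containing $x$.

Fix such a set $T$ containing some $x\in R$. By Lemma~\ref{lem:stars}(ii) and (iii), the centres of the stars of $\mathcal S$ with trace $T$ form a clique complete to $Z'(x)\cup\{x\}$. None of them points to $x$. By \eqref{eq:room} there are at most $\xi_0(x)$ of them. Thus only $O(\Lambda)$ stars have a frequent trace meeting $R$.

Any star left over has leaves $x\in R$ and $f\notin R$, and $\{f\}$ is its only frequent trace. All members of $Z'(a)$ are viewers of $a$ adjacent to $x$, so $|Z'(a)|\le3k/100$ and hence $\omega-1\le k/25$. For a given $f$, the centres of these stars form a clique with $f$, by Lemma~\ref{lem:stars}(iii). In conclusion, $\mathcal S$ consists of $O(\Lambda)$ stars together with at most $k/25$ stars containing each vertex $f\notin R$.

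\emph{Step 4: neighbours outside $R$.}
If $f\notin R$ points to $a\in R$, then $(a,\ph(f))$ is wasteful or gives a star of $\mathcal S$. Since $k/5>k/25$, only $O(\Lambda/k)$ vertices $f\notin R$ point to $k/5$ or more vertices of $R$. At most $20\Lambda/k$ vertices have lists shorter than $0.95k$. This proves Proposition~\ref{prop:locked}(iii).

Consider the pairs $(a,c)$ of type $(2,1)$ with viewer $x$ and second neighbour $f\notin R$. Those with $f$ near number $O(\Lambda)$. If $f$ is far, then $x$ is adjacent to every other viewer of $a$, as there is no detour to $f$. By \eqref{eq:room}, there are at most $\xi_0(a)$ such pairs at $a$.

\emph{Step 5: conclusion.}
Call a pair \emph{ordinary} if it has type $(1,1)$, type $(1,0)$, or type $(2,1)$ with both neighbours in $R$. We have shown that $n+1$ sums to $O(\Lambda)$ over the other pairs. If the pairs of a chain at all vertices within distance three of $v$ are ordinary, then the chain is regular: each vertex of degree two is adjacent to exactly one vertex of degree one. Charging $(v,c)$ to a nearest non-ordinary pair, which is charged at most $3n+1$ times, shows that $K(v,c)$ is irregular for only $O(\Lambda)$ pairs $(v,c)$.

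Let $\xi(v)$ be $\xi_0(v)$ plus the sum of $n(v,c)+1$ over these pairs at $v$. The bound on the partners follows from that on $|Z'(v)|$, and the bound on the regular paths follows from \eqref{eq:excess}.
\end{proof}

\subsection{Finding larger cliques}

\begin{lemma}\label{lem:gain}
We have $\min\{\omega,t\}|R|=O(\Lambda)$.
\end{lemma}

\begin{proof}
In a regular path $xax'a'$, call the arc $x\to a$ \emph{loose} if some partner $u$ of $x'$ is not adjacent to $a$. After flipping $x'u$, the edge $xa$ is a chain and can be flipped too. As there is no escape, $x$ is adjacent to every viewer of $a$ whose colour is neither $\ph(x)$ nor $\ph(u)$.

The tails of the loose arcs into $a$ have distinct colours, so each has at most one non-neighbour among the others. At least half of them therefore form a clique. By \eqref{eq:partner}, it extends the clique formed by $a$ and its partners. So at most $2\xi(a)$ loose arcs enter $a$. Call a regular path \emph{firm} if neither of its arcs is loose, and let $\xi'(v)$ be $\xi(v)$ plus the number of other regular paths through $v$. Then $\sum_v\xi'(v)=O(\Lambda)$.

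Let $v$ be a middle vertex of a firm path $K(v,c)$, with neighbours $a,a'$ on it. Every partner $u$ of $v$ is adjacent to both $a$ and $a'$: to the middle one by firmness, and to the end by \eqref{eq:partner}. If $K(u,c)$ is also a firm path, its middle vertices are $u$ and one of $a,a'$, and $u$ is adjacent to all partners of that one. Note that $u$ is a partner of neither $a$ nor $a'$. As the partners of $v$ form a clique, at most $\xi(a)+\xi(a')$ of them have $K(u,c)$ a firm path.

Let $p(v)$ count the partners of $v$, and $q(v)$ the firm paths of which it is a middle vertex. Sum the preceding bound over $v$ and $c$. Each vertex plays the role of $a$ or $a'$ at most $k$ times, and each pair $(u,c)$ occurs at most $\omega$ times. Therefore $\sum_vp(v)q(v)=O(k\Lambda)$.

By Lemma~\ref{lem:regular}, $p(v)q(v)\ge(\omega-1)t-k\xi'(v)$. The lemma follows, since $(\omega-1)t\ge k\min\{\omega,t\}/6$.
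\end{proof}

\subsection{Small clique number}

In this subsection we assume $\omega\le t$. Then $t\ge k/3$, and $\omega|R|=O(\Lambda)$ by Lemma~\ref{lem:gain}. So $K(v,c)$ is a regular path for all but $O(\Lambda)$ pairs $(v,c)$. For such a pair, let $m_c(v)$ be the other vertex of colour $\ph(v)$ on the path. Let $x_c(v)$ be its middle vertex of colour $c$, which is adjacent to both $v$ and $m_c(v)$.

A \emph{triple} $(v,c,d)$ consists of $v\in R$ and two distinct colours other than $\ph(v)$. It is \emph{linked} if $K(v,c)$ and $K(v,d)$ are regular paths and $x_c(v),x_d(v)$ lie on a common regular path. It is \emph{coherent} if moreover $m_c(v)=m_d(v)$.

\begin{lemma}\label{lem:linked}
All but $O(k\Lambda)$ triples are linked.
\end{lemma}

\begin{proof}
Apart from $O(k\Lambda)$ triples, the chains $K(v,c)$, $K(v,d)$ and $K=K(x_c(v),d)$ are regular paths. Fix $v$. We show that $x_d(v)\notin K$ for at most $5\omega k$ of these triples.

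Let $A$ be the set of viewers of $v$ on regular paths through $v$. They have distinct colours; write $y_c$ for the one of colour $c$, if it exists. Suppose that $x_d(v)\notin K$, and flip $K$. The neighbours of $v$ now coloured $c$ form a set $X\subseteq\{y_c,y_d\}$, and $X\cup\{v\}$ is a chain whose flip is legal. As there is no escape, $X$ is non-empty and every vertex of $A\setminus\{y_c,y_d\}$ has a neighbour in $X$.

If $|X|=1$, its element has at most one non-neighbour in $A$. There are at most $2\omega$ such elements, accounting for at most $4\omega k$ triples. If $|X|=2$, then $y_c$ and $y_d$ are non-adjacent and have no common non-neighbour in $A$. For fixed $c$, the vertices $y_d$ with this property form a clique. This accounts for at most $\omega k$ triples.
\end{proof}

\begin{lemma}\label{lem:coherent}
All but $O(k\Lambda)$ triples are coherent.
\end{lemma}

\begin{proof}
Call $(v,c,d)$ \emph{tame} if, in the subgraph induced by the colours $\ph(v),c,d$, every vertex within distance three of $v$ forms a linked triple with its two other colours. For a triple that is not tame, consider a nearest vertex where this fails. It lies in $R$, and is joined to $v$ by at most three edges of regular paths. Each unlinked triple thus accounts for $O(1)$ triples, so all but $O(k\Lambda)$ triples are tame.

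Fix $v$, and let $\beta$ be $k(\xi(v)+\omega)$ plus the number of triples at $v$ that are not tame. It suffices to show that $O(\beta)$ triples at $v$ are incoherent, so assume $\beta\le k^2/100$. Then $v$ lies on at least $0.99k$ regular paths and is a middle vertex of at least $0.3k$. It is a middle vertex of at most $\Delta-0.99k$ of them, so it is also an end of at least $0.3k$.

Call a colour $d$ \emph{deviant} if there is a colour $c$ such that $(v,c,d)$ is tame, $v$ is an end of $K(v,c)$, and $m_c(v)\ne m_d(v)$. Fix one such \emph{witness} $c$ for each deviant colour.

\begin{claim}\label{cl:deviant}
Let $d$ be deviant with witness $c$, and let $f\notin\{c,d\}$ be a colour such that $K(v,f)$ is a regular path. If a vertex $y$ of colour $f$ on this path has all its neighbours of colour $\ph(v)$ in $\{v,m_d(v)\}$, then $y$ is adjacent to $x_d(v)$.
\end{claim}

\begin{poc}
Write $e=\ph(v)$, $u=m_c(v)$, $w=m_d(v)$, $x=x_c(v)$ and $a=x_d(v)$. Let $K$ be the regular path through $x$ and $a$. We have $x_c(u)=x$ and $x_d(w)=a$. Linkedness at $u$ and $w$, together with $u\ne w$, gives
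\[
K=\{x,x',a,a'\},\qquad\text{where }x'=x_c(w)\text{ and }a'=x_d(u).
\]
The chains $K(u,d)\ni a'$ and $K(v,d)\ni a,w$ are distinct.

Since $v$ is an end of $K(v,c)$, we have $x_e(x)=u$. Linkedness at $x$ puts $x_d(x)$ in $K(u,d)$, so $x_d(x)=a'$. Hence also $x_d(x')=a'$. Linkedness at $x'$ puts $x_e(x')$ in $K(u,d)$, so $x_e(x')\ne w$. Thus $w$ is an end of $K(w,c)$.

It follows that $x$ and $x'$ are the only neighbours of $v$ and $w$ coloured $c$. After flipping $K$, the set $\{a,v,w\}$ is therefore a chain with colours $c,e$, and its flip is legal. These two flips would give an escape at $y$ if $y$ were not adjacent to $a$.
\end{poc}

By averaging, there is a colour $f$ such that $v$ is a middle vertex of the regular path $K(v,f)$ and $(v,f,d)$ is tame for all but $O(\beta/k)$ colours $d$. No witness equals $f$. Let $y$ be the end of $K(v,f)$ that points to $v$.

Let $d$ be deviant with $(v,f,d)$ tame. By Claim~\ref{cl:deviant}, $y$ is adjacent to $x_d(v)$. So the vertices of colour $f$ on the regular path through $x_d(v)$ and $x_f(v)$ are $x_f(v)$ and $y$. By linkedness at $m_d(v)$, this path contains $x_f(m_d(v))$. That vertex has two neighbours coloured $\ph(v)$, so it is $x_f(v)$. Therefore $m_d(v)=m_f(v)$.

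For all these colours $d$, the vertices $x_d(v)$ thus have the same two neighbours coloured $\ph(v)$. By Claim~\ref{cl:deviant} again, each has at most one non-neighbour among the others, so there are at most $2\omega$ of them. Altogether $O(\beta/k)$ colours are deviant.

Finally, choose a colour $c$ such that $v$ is an end of the regular path $K(v,c)$ and $(v,c,d)$ is tame for all but $O(\beta/k)$ colours $d$. Then $m_d(v)=m_c(v)$ for all but $O(\beta/k)$ colours $d$, which proves the lemma.
\end{proof}

Call $(v,c,d)$ \emph{perfect} if it is coherent and so are $(x_c(v),\ph(v),d)$ and $(x_d(v),\ph(v),c)$. All but $O(k\Lambda)$ triples are perfect. In a perfect triple, the two vertices of colour $c$ on $K(v,c)$ and the two of colour $d$ on $K(v,d)$ together form a regular path.

\subsection{Proof of Proposition~\ref{prop:locked}}

Part (iii) is contained in Lemma~\ref{lem:regular}. Suppose that $\omega>t$. Then (i) follows from Lemma~\ref{lem:gain}. Since $\omega>k/3$, all but $O(\Lambda/k)$ vertices of $R$ have at least $0.3k$ partners. In (iv), at most $k/100$ of these lie outside $S$, and their colours are distinct, so (iv) holds too. From now on let $\omega\le t$.

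(i) By Lemma~\ref{lem:gain}, we may assume $\omega\le\frac14\log t$, so that $4^\omega\le\sqrt k$. Fix $v\in R$, and suppose that some $4^\omega$ colours pairwise form perfect triples with $v$. For each such colour $c$, let $x_c,x_c'$ be the vertices of colour $c$ on $K(v,c)$. For any two of the colours, $x_cx_d$ or $x_c'x_d'$ is an edge. Ramsey's theorem then gives a clique of size $\omega+1$, which is impossible.

By Tur\'an's theorem, every $v\in R$ therefore has at least $(k-1)^2/4^\omega-k\ge k^{3/2}/2$ imperfect triples. So $\sqrt k\,|R|=O(\Lambda)$, and (i) follows.

(ii) Put $\theta=\rho/10$. It is enough to find a cluster when some $v\in R$ has at most $\theta^2k^2$ imperfect triples. Let $J$ be the set of colours $c\ne\ph(v)$ for which at most $\theta k$ triples $(v,c,d)$ are imperfect. Then $|J|\ge k-1-\theta k$. Any two colours of $J$ form perfect triples with a common third colour, so $m_c(v)$ is the same for all $c\in J$.

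The union $Q$ of the paths $K(v,c)$ with $c\in J$ thus consists of $|J|+1$ monochromatic pairs. Each pair sends at least $3(|J|-\theta k)$ edges to the rest of $Q$. As $\Delta\le\frac32k+2$, every vertex of $Q$ has at least $(\frac32-6\theta)k-5$ neighbours in $Q$. Hence $Q$ is a cluster.

(iv) All but $O(\Lambda/k)$ vertices $v\in R$ have at most $k^2/100$ imperfect triples and satisfy
\[
\xi(v)\le k/100,\qquad\sum_{y\in R:\ y\to v}\xi(y)\le k^2/100 .
\]
Such a vertex has at least $0.3k$ viewers on regular paths through it, with distinct colours. If fewer than $k/10$ lie in $S$, then a set $Y$ of at least $k/5$ of them avoids $S$.

At least $k^2/15-k^2/100$ arcs $z\to y$ of regular paths end in $Y$, and their pairs of colours $(\ph(y),\ph(z))$ are distinct. So for more than $k^2/25$ of them the triple $(v,\ph(y),\ph(z))$ is perfect, and then $z$ lies on $K(v,\ph(z))$. There are at most $2k$ such vertices $z$, and each points to at most $k/100$ vertices of $Y$. This is a contradiction.\qed

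\section{Recolouring along routes}\label{sec:routes}

We now prove Proposition~\ref{prop:routes}. Assume that (a) fails.

\subsection{Routes}

A \emph{move} is a pair $(u,c)$, recording the intention to give $u$ the colour $c$. A \emph{step} from $y$ to $f$ is either
\begin{itemize}
\item an arc $y\to f$, with the move $(y,\ph(f))$; or
\item a detour from $y$ to $f$ with arcs $y\to a$ and $x\to a$, with the moves $(y,\ph(a))$, $(x,\ph(a))$ and $(a,\ph(x))$.
\end{itemize}
For a set $M$ of moves, define lists $L_M$ on $H$ as follows. If $M$ moves $v$, put $L_M(v)=\{\ph(v)\}$. Otherwise, remove from $L(v)$ each colour $c\ne\ph(v)$ such that $(u,c)\in M$ for a neighbour $u$ of $v$.

A \emph{route} is a sequence of steps, beginning with an arc from a vertex of $D$. Each later step starts where the previous one ends, and is a step for $\ph$ and the lists $L_M$, where $M$ is the set of moves of the earlier steps. Each vertex of $D$ also has an empty route. The \emph{lists of a route} are the lists $L_M$ for the set $M$ of all its moves.

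\begin{lemma}\label{lem:realise}
Suppose that the end of a non-empty route from $v\in D$ has an escape for the lists of that route. Then legal Kempe changes in $H$ remove a colour of $L(v)$ from $N(v)\cap V(H)$. They recolour only vertices of the escape and vertices moved by the route.
\end{lemma}

\begin{proof}
Perform the escape, and then carry out the steps in reverse order. When we reach a step from $y$ to $f$, the vertex $f$ has left its original colour. By the definition of the lists, the vertices moved by this step still have their original colours, and none has gained a neighbour of its intended colour.

For an arc, we can therefore give $y$ the colour $\ph(f)$. For a detour, $ax$ is now a chain; we flip it and give $y$ the colour $\ph(a)$. On reaching the first step we have the required colour for $v$.
\end{proof}

\subsection{The exploration}

Let $\eps\le1/100$ be a small absolute constant, chosen below. We maintain a set of \emph{hubs}, each with a route ending at it. Initially the hubs are the vertices of $D$, with their empty routes. At any time,
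\begin{itemize}
\item $M$ is the set of moves in the routes of the hubs;
\item $B$ is the set of vertices of $H$ that are hubs or are moved by $M$;
\item $S$ is the set of ends of the routes obtained by appending one arc to the route of a hub.
\end{itemize}
A vertex of $G$ is \emph{saturated} if it has at least $\eta k/2$ neighbours in $B$. A vertex of $H$ is \emph{crowded} if it has at least $\eta k$ saturated neighbours. A route is \emph{short} if at most six of its moves lie outside $M$ and it moves no crowded vertex outside $B$.

In each round, we choose a short route ending at an uncrowded vertex $f\notin B$ such that making $f$ a hub with this route adds at least $\eps k/2$ vertices to $S$, and we make $f$ a hub. We stop when this is impossible. The notation now refers to the final state. Define
\[
L'(v)=\begin{cases}\{\ph(v)\}&\text{if $v\in B$ or $v$ is crowded,}\\ L_M(v)&\text{otherwise.}\end{cases}
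\]
There were at most $2|S|/(\eps k)$ rounds, each adding at most six moves to $M$ and seven vertices to $B$. There are $O(|B|/\eta)$ saturated vertices, and hence $O(|B|/\eta^2)$ crowded vertices. Therefore
\begin{equation}\label{eq:lists}
\lambda(L')\le\lambda(L)+C'|S|,
\end{equation}
where $C'$ depends only on $\eps$ and $\eta$.

\begin{claim}\label{cl:noescape}
No non-empty short route has an escape at its end for its own lists.
\end{claim}

\begin{poc}
Otherwise Lemma~\ref{lem:realise} applies. The recoloured vertices and $v$ lie in $B$, with at most $16$ exceptions. We check that such a set $P$ is $\eta$-sparse, which gives (a).

Let $X\subseteq P$ and $Y\subseteq V(G)$. Each $u\in X\cap B$ has fewer than $\eta k$ neighbours that were saturated before the round in which $u$ entered $B$. Each $y\in Y$ occurs in at most $\eta k/2+7+16\le\eta k$ of the remaining pairs counted by $e(X,Y)$.
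\end{poc}

From now on, arcs, steps and escapes refer to $L'$ unless stated otherwise. A vertex that is moved by one of them lies outside $B$ and is not crowded.

Let $S_2$ be the set of vertices pointed to by vertices of $S$ of at least $k/10$ different colours. Let $S_3$ be the set of vertices pointed to by at least $1000$ vertices of $S_2$. Put
\[
R=S\cup S_2\cup S_3 .
\]

\begin{claim}\label{cl:access}
Given an escape at, or a step from, a vertex $y\in R$, there is a short route to $y$ for whose lists it is still an escape or a step. This route has at most three moves outside $M$, and they move only hubs and vertices of $R$.
\end{claim}

\begin{poc}
Let $F$ be the set of at most nine vertices that the operation recolours. There is a set $\Gamma$ of at most five colours, not containing $\ph(y)$, that contains all colours it assigns and all colours of $F\setminus\{y\}$. The lists $L'$ already take account of $M$ and prevent the recolouring of hubs. So we need only check the additional moves below.

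If $y\in S$, use the route of a hub followed by an arc to $y$. The additional move has colour $\ph(y)\notin\Gamma$.

If $y\in S_2$, choose $y_1\in S$ with $y_1\to y$ and $\ph(y_1)\notin\Gamma$, and append this arc to a route to $y_1$ as above. The additional moves have colours $\ph(y_1)$ and $\ph(y)$, and $y_1\notin F$.

If $y\in S_3$, there are at least $991(k/10-6)$ paths $y_1\to y_2\to y$ with
\[
y_1\in S,\qquad y_2\in S_2\setminus F,\qquad\ph(y_1)\notin\Gamma\cup\{\ph(y)\}.
\]
Since $y_1$ and $\ph(y_2)$ determine $y_2$, at most $45\Delta$ of them have both $\ph(y_2)\in\Gamma$ and $y_1$ adjacent to a vertex of $F$. Take any other one, and append it to a route to $y_1$ as above. The three additional moves have distinct colours, so this is a route. They move no vertex of $F$, and remove no colour of $\Gamma$ from the list of a vertex of $F$.
\end{poc}

\begin{claim}\label{cl:locked}
The set $R$ is locked. Each of its vertices points to at most $\eps k$ vertices outside $S$, and every vertex outside $R$ to which it points is near $R$.
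\end{claim}

\begin{poc}
Claims~\ref{cl:noescape} and~\ref{cl:access} exclude escapes at vertices of $R$. If $y\in R$ points to some vertex, Claim~\ref{cl:access} gives a short route to $y$ to which all but three of the arcs from $y$ can be appended. As $y$ was not made a hub, it points to fewer than $\eps k/2+3$ vertices outside $S$.

It remains to show that if a step from $R$ ends at $f\notin R$, then $f$ is near $R$. We may assume $|L'(f)|\ge0.95k$, so $f\notin B$ and $f$ is not crowded. Appending the step to the route of Claim~\ref{cl:access} gives a short route to $f$ that does not move $f$. Its list at $f$ shares at least $0.95k-7$ colours with $L'(f)\setminus\{\ph(f)\}$.

By Claim~\ref{cl:noescape}, all these colours appear on $N(f)$. So at least $2(0.95k-7)-\Delta\ge0.35k$ of them appear exactly once. As $f$ was not made a hub, fewer than $\eps k/2$ of the corresponding neighbours lie outside $S$. Thus $f$ points to at least $k/5$ vertices of $R$.
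\end{poc}

Let $\Lambda$ be the leakage of $R$ for the lists $L'$. By Proposition~\ref{prop:locked}(iv), we have $|R\setminus S_2|=O(\Lambda/k)$, so $O(\eps\Lambda)$ arcs leave $R$ from $R\setminus S_2$. An arc leaving $R$ from $S_2$ ends at a near vertex outside $S_3$, which receives fewer than $1000$ such arcs. By Proposition~\ref{prop:locked}(iii), there are $O(\Lambda/k)$ of these arcs.

Choose $\eps$ small, and then $t$ large, so that at most $\Lambda/2$ arcs leave $R$ altogether. With \eqref{eq:lists}, we obtain
\[
\Lambda\le2\lambda(L')+2g|R|\le2\lambda(L)+(2g+2C')|R|.
\]
Finally, $S$ contains all vertices to which $D$ points. So (b) holds with $C=2C'$. This completes the proof of Proposition~\ref{prop:routes}, and with it that of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BBFJ} M.~Bonamy, N.~Bousquet, C.~Feghali and M.~Johnson. On a conjecture of Mohar concerning Kempe equivalence of regular graphs. \emph{J. Combin. Theory Ser. B} 135 (2019), 179--199.

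\bibitem{BHLN} M.~Bonamy, M.~Heinrich, C.~Legrand-Duchesne and J.~Narboni. On a recolouring version of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 164 (2024).

\bibitem{BKO} P.~Buys, R.~J. Kang and K.~Ozeki. Reconfiguration of independent transversals. arXiv:2407.04367.

\bibitem{DLLPT} L.~De Meyer, C.~Legrand-Duchesne, J.~Le\'on, T.~Planken and Y.~Tamitegama. A recolouring version of a conjecture of Reed. arXiv:2502.10147.

\bibitem{Hax} P.~E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{HJK} E.~Hurley, R.~de Joannis de Verclos and R.~J. Kang. An improved procedure for colouring graphs of bounded local density. In \emph{Proceedings of SODA 2021}.

\bibitem{King} A.~D. King. Hitting all maximum cliques with a stable set using lopsided independent transversals. \emph{J. Graph Theory} 67 (2011), 300--305.

\bibitem{KR} A.~D. King and B.~A. Reed. A short proof that $\chi$ can be bounded $\eps$ away from $\Delta+1$ toward $\omega$. \emph{J. Graph Theory} 81 (2016), 30--34.

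\bibitem{KW} D.~J. Kleitman and D.~B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.} 4 (1991), 99--106.

\bibitem{LM} M.~Las Vergnas and H.~Meyniel. Kempe classes and the Hadwiger conjecture. \emph{J. Combin. Theory Ser. B} 31 (1981), 95--104.

\bibitem{Leg} C.~Legrand-Duchesne. PhD thesis, Universit\'e de Bordeaux, 2024, Section~2.3.1.2.

\bibitem{Moz} N.~N. Mozhan. Chromatic number of graphs with a density that does not exceed two-thirds of the maximal degree. \emph{Metody Diskret. Analiz.} 39 (1983), 52--65.

\bibitem{MA} T.~Murff and X.~D. Arsiwalla. Palette orders, a local Reed-type inequality, and the Berge--F\"uredi bound. arXiv:2612.39835.

\bibitem{Reed} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory} 27 (1998), 177--212.

\end{thebibliography}
\end{document}
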